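\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\X}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sa}{\mathsf a}
\newcommand{\HH}{\mathbb H}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\ii}{\mathrm i}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\vev}[1]{\Bigl\langle #1\Bigr\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cl}[1]{\lceil #1\rceil}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Orb}{Orb}

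\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The spin Gromov--Witten theory of orbifold curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giacchetto, Kramer, Lewa\'nski and Sauvaget wrote the equivariant spin Gromov--Witten potential of $\P^1$ as a vacuum expectation value. We extend their formula to every spin Deligne--Mumford curve with a torus action, with arbitrary finite isotropy groups. The potential is a product of tau-functions of two kinds, 2-BKP and 2D Toda, and the representations of the isotropy groups decide which kinds occur. We then prove a Gromov--Witten/Hurwitz correspondence, including descendants of twisted sectors, for all spin Deligne--Mumford curves of any genus.
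\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Gromov--Witten theory of spin orbicurves}

A holomorphic two-form on a surface concentrates its Gromov--Witten (GW) invariants on the zero divisor of the form \cite{LP07,KL13}. If this divisor is smooth, its normal bundle is a theta characteristic, and one is led to the spin GW theory of curves. Giacchetto, Kramer, Lewa\'nski and Sauvaget \cite{GKLS} solved this theory for $\P^1$, on the model of Okounkov and Pandharipande \cite{OP06a,OP06b}. They expressed the equivariant potential through neutral fermions, showed that it satisfies the 2-BKP hierarchy, and deduced the case of $\P^1$ of the GW/Hurwitz correspondence conjectured by Lee \cite{Lee20}. Without spin, the theory of \cite{OP06b} was extended to toric orbifold lines by Johnson \cite{Joh}, using the ELSV formula of \cite{JPT}. Here we extend the three results of \cite{GKLS} to orbifolds, with no restriction on the isotropy.

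A \emph{spin orbicurve} $(\X,\vartheta)$ is a smooth proper connected Deligne--Mumford curve over $\C$ with an isomorphism $\vartheta^2\cong\omega_\X$. Its generic stabiliser $K$ is any finite group, and may act non-trivially on $\vartheta$. Such pairs occur as canonical divisors of orbifold surfaces. An example is the exceptional curve $[\P^1/\Gamma]$ of $[\mathrm{Bl}_0\C^2/\Gamma]$, for $\Gamma\subset\mathrm{SL}_2$ finite.

The total space of $\vartheta$ carries the two-form $d(y^2dx)$, where $x$ is a local coordinate and $y\sqrt{dx}$ is a point of the fibre. The construction of Kiem and Li \cite{KL13} applies unchanged to twisted stable maps. It gives a cycle $[\M_{g,n}(\X,d)]^{\loc}$ for each degree $d>0$, measured on coarse curves. We follow the conventions of \cite{AGV}, and take $\psi$-classes on the coarse source.

Let $p\in\X$ have stabiliser $G$, and let $\xi$ be the character of $G$ on $\vartheta^{-1}|_p$, so that $K=\ker\xi^2$. The \emph{age} of $h\in G$ is the number $a\in[0,1)$ with $\xi(h)=e^{2\pi\ii a}$. A conjugacy class $C\subset G$ labels a component of the inertia stack of $BG$. We push its fundamental class forward to a class $\phi_C$ on the inertia stack of $\X$, and call the insertions $\tau_k(\phi_C)$ \emph{stationary}.

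Let $\Orb(p)$ be the set of orbits of $\rho\mapsto\rho\otimes\xi$ on the irreducible characters of $G$. For each orbit $O$, choose $\rho_O\in O$ and put
\begin{equation}\label{eq:data}
 s=|O|,\qquad r=\frac{s}{\gcd(s,2)},\qquad \kappa=\frac{s}{2r},\qquad
 N_O=\frac{s\dim\rho_O}{|G|},\qquad u_O=\frac{u}{N_O^2},
\end{equation}
where $u$ is the genus parameter. We attach to $O$ a Fock space $\mathfrak F_O$, of \emph{neutral} fermions if $s$ is odd and of \emph{charged} fermions if $s$ is even. For $\nu$ in the set $I_s=\{\nu>0:\nu+\frac12\in\frac1s\Z\}$, define
\begin{equation}\label{eq:sigma}
 \sigma_{O,\nu}=\frac{s\sqrt u}{2^{1-\{-2a\}}e^{\pi\ii\{-a\}}}
 \sum_{C\text{ of age }a}\overline{\rho_O(C)}\;\tau_{k}(\phi_C),
 \qquad a=\{\nu+\tfrac12\},\quad k=\cl\nu-1 .
\end{equation}
These insertions form a basis of the stationary descendants at $p$. We write $x\cdot\sigma=\sum x_{O,\nu}\sigma_{O,\nu}$, summed over the orbits at all the points in question.

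\subsection{The equivariant theory}

Call $(\X,\vartheta)$ \emph{toric} if it comes with an action of $\C^*$ which preserves $\vartheta^2\cong\omega_\X$ and is non-trivial on the coarse curve. There are then two fixed points $0$ and $\infty$, and we write $w_p$ for the weight of $\vartheta^{-1}$ at $p$. The classes $\phi_C$ at these points span the localised equivariant orbifold cohomology. Hence the series
\begin{equation}
 \tau(x;u,q)=\sum_{g,\beta}\Bigl(-\frac u2\Bigr)^{g-1}\bigl(4e^{-\pi\ii}q\bigr)^{\beta}
 \bigl\langle e^{x\cdot\sigma}\bigr\rangle^{\bullet}_{g,\beta},
 \qquad \beta=-\deg f^*\vartheta,
\end{equation}
encodes the whole equivariant descendent theory. The brackets are disconnected invariants of the total space of $\vartheta$. As in \cite{GKLS}, unmarked components of degree zero are omitted.

Restriction of characters to $K$ gives a bijection $O\mapsto O^\star$ from $\Orb(0)$ to $\Orb(\infty)$ which preserves $\kappa$ and $u_O$ (Section~\ref{sec:edges}). We choose $\rho_O$ and $\rho_{O^\star}$ with the same restriction, and write $s^\star,r^\star$ for the integers attached to $O^\star$.

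\begin{introthm}\label{thm:A}
For every toric spin orbicurve,
\begin{equation}\label{eq:A}
 \tau=\prod_{O\in\Orb(0)}
 \vev{e^{\sum_\nu x_{O,\nu}\sB_{O,\nu}}\;e^{\frac4s\alpha_r}\;Q_O^{\cF_1}\;
 e^{\frac4{s^\star}\alpha_{-r^\star}}\;e^{\sum_\nu x_{O^\star,\nu}\sB^*_{O^\star,\nu}}}_{\mathfrak F_O},
 \qquad Q_O=\zeta_O\Bigl(\frac q{u_O}\Bigr)^{\frac1{2r}+\frac1{2r^\star}} .
\end{equation}
Here $\cF_1$ is the energy operator, the commuting operators $\sB_{O,\nu}$ are given in Definition~\ref{def:B}, and $\zeta_O$ is the root of unity defined in Section~\ref{sec:edges}.
\end{introthm}

For $\X=\P^1$ there is one factor, with $s=s^\star=1$, and \eqref{eq:A} is the main theorem of \cite{GKLS} in rescaled variables. For orbifolds a second integrable hierarchy appears.

\begin{introthm}\label{thm:B}
After the triangular change of variables \eqref{eq:times}, the factor of \eqref{eq:A} indexed by $O$ is a tau-function of the 2-BKP hierarchy if $|O|$ is odd, and of the 2D Toda hierarchy, in charge zero, if $|O|$ is even.
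\end{introthm}

For instance, let $\Gamma\subset\mathrm{SL}_2$ be cyclic of order $n$. The potential of $[\P^1/\Gamma]$ satisfies 2-BKP for odd $n$ and 2D Toda for even $n$.

\subsection{The orbifold GW/Hurwitz correspondence}

Now let $(\X,\vartheta)$ be arbitrary. The fundamental group of a punctured neighbourhood of $p$ is
\begin{equation}
 \Pi_p=\bigl\{\gamma=(h,\mu)\in G\times\Q:\ \xi(h)=\pm e^{2\pi\ii\mu}\bigr\},
\end{equation}
where $2\mu$ is the winding number in an orbifold chart. The sign defines a character $\chi$ of $\Pi_p$, the monodromy of $\sqrt{dx/x}$. We call $\gamma$ \emph{odd} if $\mu>0$ and $\chi(\gamma)=-1$. For trivial $G$ this means that the ramification order $2\mu$ is odd. To an odd $\gamma$ we attach the following operator on $\bigotimes_{O\in\Orb(p)}\mathfrak F_O$:
\begin{equation}\label{eq:a}
 \sa_\gamma=-\ii\sqrt u\sum_{O}\overline{\rho_O(h)}\,\Bigl(\frac{e^{\pi\ii}}{4u_O}\Bigr)^{\mu}\alpha^O_{-2r\mu}.
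\end{equation}
It is well defined, because $\rho_O(h)=0$ unless $\xi(h)^s=1$, that is, unless $\mu\in I_s$. The role of the completed cycles is played by
\begin{equation}\label{eq:Phi}
 \Phi_p(x;\gamma_1,\dots,\gamma_\ell)=
 \frac{\bigl\langle e^{x\cdot\sB}\;e^{\sum_O\frac4s\alpha^O_r}\;\sa_{\gamma_1}\cdots\sa_{\gamma_\ell}\bigr\rangle}
 {\bigl\langle e^{x\cdot\sB}\bigr\rangle},
 \qquad x\cdot\sB=\sum_{O\in\Orb(p)}\sum_\nu x_{O,\nu}\sB_{O,\nu},
\end{equation}
with the operators taken in their non-equivariant form \eqref{eq:B0}.

Let $P\subset\X$ be a non-empty finite set containing all points whose stabiliser is larger than $K$. A \emph{spin cover} is a finite \'etale map $f$ from a possibly disconnected ordinary curve to $\X\setminus P$, all of whose local monodromies are odd. Then $f^*\vartheta$ extends uniquely to a theta characteristic $\vartheta_f$ on the smooth compactification of the source. Write $g(f)$ for the arithmetic genus of this compactification, and $\bg^p(f)$ for the list of monodromies above $p$.

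\begin{introthm}\label{thm:C}
For every spin orbicurve and every $d>0$, the disconnected stationary invariants without degree zero components are given by
\begin{equation}\label{eq:C}
 \sum_g\Bigl(-\frac u2\Bigr)^{g-1}\bigl\langle e^{x\cdot\sigma}\bigr\rangle^{\bullet}_{\emptyset,g,d}
 =\sum_{f}\frac{(-1)^{h^0(\vartheta_f)}}{|\Aut f|}\Bigl(-\frac u2\Bigr)^{g(f)-1}\prod_{p\in P}\Phi_p\bigl(x;\bg^p(f)\bigr),
\end{equation}
where the insertions lie at the points of $P$, and $f$ runs over the spin covers of degree $d$.
\end{introthm}

With trivial isotropy, the $\Phi_p$ reduce to spin completed cycles, and \eqref{eq:C} to the correspondence proposed by Lee. If $\X$ is the gerbe of square roots of the canonical bundle of an ordinary curve, they reduce instead to the ordinary completed cycles of \cite{OP06a}; see Remark~\ref{rem:cycles}. For non-toric targets we treat only stationary insertions.

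\subsection{Strategy of proof}

As in \cite{OP06b,Joh,GKLS}, localisation reduces Theorem~\ref{thm:A} to a formula for the vertex. Here the vertex is the GW theory of $[\C^2/G]$ for the representation $\xi^2\oplus\xi^{-1}$. It splits over $\Orb(p)$ into vertices for cyclic groups of order $s$, in the manner of the decomposition of gerbes \cite{HHPS,TT}.

The only Hodge integrals we take from the literature are the ELSV formulae for $s=1$ and $s=2$. All other $s$ follow from the absence of poles in the equivariant invariants of an auxiliary orbicurve. To pass from ELSV formulae to descendants we interpolate one variable at a time. This keeps all sums finite, and it yields the commutativity of the operators as a by-product. Theorem~\ref{thm:C} follows by degeneration, once the localised cycle is written as the Euler class of an orthogonal bundle.

\subsection{Outline of the paper}

Section~\ref{sec:back} recalls the Fock spaces and the two ELSV formulae. Section~\ref{sec:loc} carries out the localisation, and Section~\ref{sec:vertex} computes the vertex. Theorems~\ref{thm:A} and~\ref{thm:C} are proved in Section~\ref{sec:GW}, and Theorem~\ref{thm:B} in Section~\ref{sec:hier}.

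\subsection*{Notation}

We write $\{x\}$ for the fractional part, $c_t$ for the Chern polynomial, and
\[
 x^{\underline m}=\frac{\Gamma(x+1)}{\Gamma(x-m+1)},\qquad
 \varsigma(y)=e^{y/2}-e^{-y/2},\qquad \mathcal S(y)=\frac{\varsigma(y)}y,\qquad
 \mathsf n(\mu)=\frac{\mu^{\fl\mu}}{\fl\mu!}.
\]
Rational powers of $u$, $q$ and each $w_p$ are fixed once and for all. Chow groups have rational coefficients. In unstable cases a class on $\M_{0,n}$ is replaced by its degree zero part, and we set
\[
 \int_{\M_{0,1}}\frac1{1-z\psi}=\frac1{z^2},\qquad
 \int_{\M_{0,2}}\frac1{(1-z_1\psi_1)(1-z_2\psi_2)}=\frac1{z_1+z_2}.
\]

\section{Fock spaces and ELSV formulae}\label{sec:back}

\subsection{Charged and neutral fermions}

Let $\mathcal D$ be the algebra of series $\sum_{i\ge i_0}p_i(H)S^i$, where the $p_i$ are polynomials and $[H,S]=S$. For $\kappa=1$ we use the charge zero infinite wedge \cite{OP06a}, on which $\mathfrak g=\mathcal D$ acts projectively. For $\kappa=\frac12$ we use the even neutral Fock space \cite[Section 2.1]{GKLS}. In that case $\mathfrak g\subset\mathcal D$ is the Lie algebra of series in the monomials $S^{i/2}H^mS^{i/2}$ with $i+m$ odd. In both cases $S$ raises the energy by one, so infinite series act on covectors of finite energy.

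Let $\cF_m$ be the normally ordered operator of $H^m$. Let $\cE_j(y)$ be that of $S^{-j/2}e^{yH}S^{-j/2}$, where for $\kappa=\frac12$ we keep only the monomials in $\mathfrak g$. To $\cE_0(y)$ we add the constant $1/\varsigma(y)$ if $\kappa=1$, and $\frac14\coth\frac y2$ if $\kappa=\frac12$. The operator $\cE_j(y)$ lowers the energy by $j$, and its adjoint is $\cE_{-j}(y)$. Put $\alpha_j=\cE_j(0)$ for $j\ne0$, with $j$ odd in the neutral case. Then \cite{OP06a,GKL}
\begin{equation}\label{eq:comm}
 [\alpha_i,\alpha_j]=\kappa\, i\,\delta_{i+j,0},\qquad
 [\alpha_i,\cE_j(y)]=\varsigma(iy)\,\cE_{i+j}(y).
\end{equation}
The monomials in the $\alpha_{-j}$, $j>0$, applied to $|0\rangle$ form a basis. For $s,r,\kappa$ as in \eqref{eq:data}, the map $\nu\mapsto2r\nu$ is a bijection from $I_s$ onto the set of these indices $j$.

\subsection{Two ELSV formulae}

\begin{theorem}\label{thm:ELSV}
Let $\mu_i=d_i/2$ and $b=g-1+\frac n2+\sum\mu_i$. Let $h_g$ be the coefficient of $v^b$ in the connected part of $\bigl\langle e^{\alpha_1}e^{v\cF_3/3}\prod_{i=1}^n\alpha_{-d_i}/d_i\bigr\rangle$.
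\begin{enumerate}
\item \textup{\cite{GKL,AS}} In the neutral Fock space, with $\mathbb E$ the Hodge bundle,
\[
 h_g=2^{2g-2+n}\prod_i\frac{d_i^{\fl{\mu_i}}}{\fl{\mu_i}!}\int_{\M_{g,n}}\frac{c_t(\mathbb E)|_{t=2}\;c_t(\mathbb E)|_{t=-1}}{\prod_i(1-d_i\psi_i)} .
\]
\item \textup{\cite{BKLPS,DKPS}} In the charged Fock space,
\[
 h_g=2^{2g-2+n+b}\prod_i\mathsf n(\mu_i)\int\frac{c(-R\pi_*L)}{\prod_i(1-\mu_i\psi_i)},
\]
where the integral is over the space of square roots $L$ of $\omega_{\log}$ with ages $\{\mu_i\}$ at the markings.
\end{enumerate}
\end{theorem}

The second statement is Zvonkine's formula for completed $3$-cycles. Both include the unstable cases.

\section{Localisation formula for spin orbicurves}\label{sec:loc}

\subsection{The vertex classes}

For conjugacy classes $C_1,\dots,C_n$ of $G$, let $\sC^G_g(C_1,\dots,C_n)$ be the pushforward to $\M_{g,n}$ of
\[
 c_t(-R\pi_*\xi^2)|_{t=1/2}\;\;c_t(-R\pi_*\xi^{-1})|_{t=-1}
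\]
from the corresponding space of maps to $BG$. We extend it multilinearly to the centre of $\C[G]$. When $G$ is cyclic of order $s$ and $\xi$ is faithful, we label elements by their ages and write $\sC^s_g(a_1,\dots,a_n)$. This class vanishes unless $\sum a_i\in\Z$, and then its degree zero part is $s^{2g-1}$.

Let $e_\rho$ be the central idempotent of $\rho$. For $O\in\Orb(p)$ and $a\in\frac1s\Z\cap[0,1)$, put
\[
 1_{O,a}=\sum_{j=0}^{s-1}e^{2\pi\ii ja}\,e_{\rho_O\xi^j}=N_O\sum_{C\text{ of age }a}\overline{\rho_O(C)}\,C .
\]
These vectors form a basis of the centre, which justifies the claim after \eqref{eq:sigma}.

\begin{lemma}\label{lem:split}
The class $\sC^G_g(1_{O_1,a_1},\dots,1_{O_n,a_n})$ vanishes unless all the $O_i$ are the same orbit $O$, and then it equals $N_O^{2-2g}\,\sC^s_g(a_1,\dots,a_n)$. Moreover, for $a_i=\{\frac12-\mu_i\}$, the class $\sC^2_g(a_1,\dots,a_n)$ is the pushforward of the class $c(-R\pi_*L)$ of Theorem~\ref{thm:ELSV}.
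\end{lemma}

\begin{proof}
Grothendieck--Riemann--Roch \cite{Chi,Tse} writes $\sC^G_g$ as a sum over stable graphs. Each vertex carries kappa classes independent of $G$, and the topological field theory of $BG$. This theory is diagonal in the $e_\rho$, with value $(\dim\rho/|G|)^{2-2g}$. Legs and edges carry series in $\psi$-classes. Their coefficients are universal polynomials in the quantities
\begin{equation}\label{eq:Bern}
 2^{-k}B_{k+1}(\{2a\})+(-1)^kB_{k+1}(\{-a\})=B_{k+1}(\{a+\tfrac12\}),\qquad k\ge1,
\end{equation}
where $a$ is the age of the half-edge. The equality combines the duplication and reflection formulae for Bernoulli polynomials.

Multiplication by a function of the age is a polynomial in the operator $h\mapsto\xi(h)h$. So it preserves the span of the $e_\rho$, $\rho\in O$, and the graph sum splits over the orbits. On the summand $O$, the assignment $e_{\rho_O\xi^j}\mapsto e_{\xi^j}$ identifies all the data with those of the cyclic group of order $s$, up to a factor $N_O^{2-2g(v)}$ at each vertex and $N_O^{-2}$ at each edge. This proves the first claim.

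For $s=2$, add $\frac12$ to the age of every half-edge. By \eqref{eq:Bern}, whose case $a=0$ also governs the kappa classes, the graph sum becomes the one for square roots of $\omega_{\log}$ in \cite[Corollary 4]{JPPZ}.
\end{proof}

\begin{definition}\label{def:H}
Attach an age $a_i$ to each variable $z_i$, and set
\[
 \HH_s^\circ(z_1,\dots,z_n)=s^n\sum_{g\ge0}\hbar^{2g-2+n}\int_{\M_{g,n}}\sC^s_g(a_1,\dots,a_n)\prod_i\frac{z_i}{1-z_i\psi_i},
 \qquad \hbar^2=\frac uw .
\]
Let $\HH^\bullet_s$ be the sum, over set partitions of the variables, of products of the $\HH_s^\circ$. Define a covector $\langle V_s(x)|$ on the Fock space by
\[
 \langle V_s(x)|\prod_j\alpha_{-2r\mu_j}|0\rangle=\prod_j\hbar^{2\mu_j}\mathsf n(\mu_j)
 \sum_{n\ge0}\frac1{n!}\sum_{\nu_1,\dots,\nu_n\in I_s}\prod_ix_{\nu_i}w^{\nu_i}\;
 [z_n^{\cl{\nu_n}}]\cdots[z_1^{\cl{\nu_1}}]\,\HH^\bullet_s(z,\mu).
\]
Here $z_i$ has age $\{\nu_i+\frac12\}$ and $\mu_j\in I_s$ has age $\{\frac12-\mu_j\}$. Laurent coefficients at $0$ are extracted in turn, starting with $z_1$. We write $\langle V_O(x)|$ for this covector with $(u,w)=(u_O,w_p)$.
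\end{definition}

The unstable terms $1/z_i$ and $z_iz_j/(z_i+z_j)$ do not contribute to these coefficients, by homogeneity. Hence the order of extraction does not matter.

\subsection{Applying the localisation formula}

Let $\X$ be toric, and let $\Pi$ be the fundamental group of $\X\setminus\{0,\infty\}$. It is identified with both $\Pi_0$ and $\Pi_\infty$, and is an extension
\[
 1\to K\to\Pi\xrightarrow{\ \deg\ }\Z\to0 .
\]
We apply virtual localisation \cite{GP,Liu}. The edges of the fixed graphs correspond to conjugacy classes of elements $\gamma$ of positive degree. Write $\gamma=(h,\mu)$ in $\Pi_0$ and $\gamma^{-1}=(h^\star,\mu^\star)$ in $\Pi_\infty$. The edge has $\beta=\mu+\mu^\star$. Its automorphism group is $Z_\Pi(\gamma)/\langle\gamma\rangle$, of order
\begin{equation}\label{eq:z}
 \mathfrak z_\gamma=2\mu\,|Z_G(h)| .
\end{equation}

Let $v$ be the coordinate on the coarse edge. Its tangent weight at $0$ is $\lambda=w_0/\mu=-w_\infty/\mu^\star$. The sections $v^{-j}x\partial_x$, for integers $-2\mu^\star\le j\le2\mu$, form a basis of $H^0(f^*T_\X)$, with weights $j\lambda$. The \v Cech classes $v^k\sqrt{dx/x}$, for $-\mu^\star<k<\mu$, form a basis of $H^1(f^*\vartheta)$, with weights $-k\lambda$. Here $k\in\Z$ if $\chi(\gamma)=1$, and $k\in\Z+\frac12$ otherwise. In the first case there is a zero weight, so only odd edges contribute.

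For an odd edge, the weights with $j,k>0$ belong to the end over $0$, and those with $j,k<0$ to the end over $\infty$. Together with the invariant part of $T_\X\oplus\vartheta$ at the node, an end gives the factor
\[
 F(\mu)=\prod_{\substack{0<k\le\mu\\k\in\Z+1/2}}\Bigl(-\frac{kw}\mu\Bigr)\Big/\prod_{\substack{0<j<2\mu\\ j\in\Z}}\frac{jw}\mu .
\]
Let $V_p(x;\gamma_1,\dots,\gamma_\ell)$ be the generating series, with weight $(-u/2)^{g-1}$, of the disconnected invariants of $[\C^2/G]$ with torus weights $(2w,-w)$, where $w=w_p$. The insertions are $e^{x\cdot\sigma}$ and, for each $\gamma_j=(h,\mu)$,
\begin{equation}\label{eq:half}
 -\frac u2\,F(\mu)\,\frac{|Z_G(h)|\,C_{h^{-1}}}{w/\mu-\psi}.
\end{equation}
Here $C_{h^{-1}}$ is the class of $h^{-1}$. Every component must be marked, and may be unstable only if it carries an insertion \eqref{eq:half}. The localisation formula reads
\begin{equation}\label{eq:loc}
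 \tau=\sum_{\ell\ge0}\frac1{\ell!}\sum_{\gamma_1,\dots,\gamma_\ell\text{ odd}}\;
 \prod_j\frac{(4e^{-\pi\ii}q)^{\mu_j+\mu_j^\star}}{(-u/2)\,\mathfrak z_{\gamma_j}}\;
 V_0(x;\gamma_1,\dots,\gamma_\ell)\,V_\infty(x;\gamma_1^{-1},\dots,\gamma_\ell^{-1}).
\end{equation}

\begin{lemma}\label{lem:V}
We have $V_p(x;\gamma_1,\dots,\gamma_\ell)=\bigl(\bigotimes_{O}\langle V_O(x)|\bigr)\,\sa_{\gamma_1}\cdots\sa_{\gamma_\ell}|0\rangle$.
\end{lemma}

\begin{proof}
The ranks of $-R\pi_*\xi^2$ and $-R\pi_*\xi^{-1}$ are $g-1+\sum\{2a_i\}$ and $g-1+\sum\{-a_i\}$. So by homogeneity a connected vertex with insertions $z_iC_i/(1-z_i\psi_i)$ contributes
\[
 \hbar^{2g-2}\prod_i\mathsf l(a_i)\int_{\M_{g,n}}\sC_g^G(C_1,\dots,C_n)\prod_i\frac{wz_i}{1-wz_i\psi_i},
 \qquad \mathsf l(a)=\frac{(2w)^{\{2a\}}(e^{\pi\ii}w)^{\{-a\}}}{w^2}.
\]
The class $\phi_C$ restricts to $(2w)^{1-\{2a\}-\{-2a\}}C$. In the notation of \eqref{eq:sigma} we have $1-\{-2a\}+\{-a\}=\nu-k+\frac12$. Hence $\sigma_{O,\nu}$ inserts the vector $w^\nu s(\hbar/N_O)\,1_{O,a}$ into $\sC^G_g$, with the factor $\psi^k$.

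For \eqref{eq:half} the age is $a=\{\frac12-\mu\}$. The half-integers $k<\mu$ in $F(\mu)$ cancel against the odd $j$, and we get
\[
 F(\mu)\,\mathsf l(a)=w^{-2}(e^{\pi\ii}w)^{\mu+\frac12}(2w)^{1-2\mu}\,\mathsf n(\mu).
\]
Orthogonality of characters gives $|Z_G(h)|\,C_{h^{-1}}=\sum_O\overline{\rho_O(h)}\,(s/N_O)\,1_{O,a}$. So \eqref{eq:half} inserts
\[
 -\ii\sqrt u\sum_O\overline{\rho_O(h)}\Bigl(\frac{e^{\pi\ii}}{4u_O}\Bigr)^{\mu}\,
 \Bigl(\frac\hbar{N_O}\Bigr)^{2\mu+1}\mathsf n(\mu)\,s\,1_{O,a}\;\frac{\mu}{1-\mu\psi}.
\]
Now apply Lemma~\ref{lem:split}, and compare with \eqref{eq:a} and Definition~\ref{def:H}.
\end{proof}

\subsection{Summing over the edges}\label{sec:edges}

We use Clifford theory for the cyclic quotient $\Pi/K$. An irreducible character $\rho$ of a finite quotient of $\Pi$ restricts on $K$ to a sum of $l$ distinct conjugate irreducible characters. A second one, $\rho'$, shares a constituent with $\rho$ if and only if $\rho'=\rho\,\zeta^{\deg}$ for a root of unity $\zeta$. In that case $\zeta^l$ is well defined. Taking traces on $\mathrm{Hom}_K(\rho,\rho')$ gives
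\begin{equation}\label{eq:orth}
 \frac1{|K|}\sum_{\deg\gamma=d}\overline{\rho(\gamma)}\,\rho'(\gamma)=
 \begin{cases}l\,\zeta^d&\text{if $\rho'=\rho\,\zeta^{\deg}$ and $l\mid d$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

The characters of $G/K$ are the powers of $\xi^2$, and $\xi|_K=\chi|_K$. Thus both $\Orb(0)$ and $\Orb(\infty)$ are the set of irreducible characters of $K$ modulo conjugation by $\Pi$ and twisting by $\chi$. This defines $O\mapsto O^\star$. The integer $r$ is the size of the orbit of $\rho_O$ under $\xi^2$, so $|G/K|=lr$. The integer $s$ is odd exactly when $\rho_O|_K$ is fixed by $\chi$. It follows that $\kappa$ and $N_O=2\kappa\dim\rho_O/(l|K|)$ agree for $O$ and $O^\star$. Comparing the tangent weights of the coarse curve at $0$ and $\infty$ gives
\begin{equation}\label{eq:rw}
 r\,w_0=-r^\star w_\infty .
\end{equation}
Write $\rho_{O^\star}=\rho_O\,\zeta^{\deg}$ and define $\zeta_O=\zeta^l$.

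\begin{proposition}\label{prop:loc}
We have $\tau=\prod_{O\in\Orb(0)}\langle V_O(x)|\,Q_O^{\cF_1}\,|V_{O^\star}(x)\rangle$.
\end{proposition}

\begin{proof}
By \eqref{eq:loc} and Lemma~\ref{lem:V}, $\tau$ is the value of the covectors $\langle V_O|$ on $e^{\mathsf e}|0\rangle$, where
\[
 \mathsf e=\sum_{\gamma\text{ odd}}\frac{(4e^{-\pi\ii}q)^{\mu+\mu^\star}}{(-u/2)\,\mathfrak z_\gamma}\;\sa_\gamma\otimes\sa_{\gamma^{-1}} .
\]
If $\deg\gamma=d$, then $\langle\gamma\rangle$ has index $d|K|$ in $\Pi$. So in degree $d$ a pair $(O,O')$ occurs in $\mathsf e$ with the factor
\[
 \sum_{\gamma\text{ odd}}\frac{2}{\mathfrak z_\gamma}\overline{\rho_O(\gamma)}\rho_{O'}(\gamma)
 =\frac1{d|K|}\sum_{\deg\gamma=d}\bigl(1-\chi(\gamma)\bigr)\overline{\rho_O(\gamma)}\rho_{O'}(\gamma).
\]
The first sum is over conjugacy classes, the second over elements. By \eqref{eq:orth} it vanishes unless $O'=O^\star$ and $d=lj$ for an integer $j$, and then $\mu=j/2r$. If $s$ is even, the term with $\chi$ vanishes by \eqref{eq:orth}. If $s$ is odd, $\rho_O(\gamma)\ne0$ forces $\xi(h)^s=1$, that is, $\chi(\gamma)=(-1)^j$. In both cases
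\[
 \mathsf e=\sum_O\sum_{j\in2rI_s}\frac{Q_O^j}{\kappa j}\,\alpha^O_{-j}\otimes\alpha^{O^\star}_{-j}.
\]
By \eqref{eq:comm}, $e^{\mathsf e}|0\rangle$ is the tensor representing the operator $\bigotimes_OQ_O^{\cF_1}$.
\end{proof}

\section{Hurwitz--Hodge integrals in operator formalism}\label{sec:vertex}

In this section we fix $s$, and put $c=\hbar^2\kappa^2/24r$ and $\mathsf G=e^{\frac4s\alpha_r}e^{c\cF_3}$. Our aim is the following formula.

\begin{theorem}\label{thm:vertex}
The operators $\sB_\nu$ of Definition~\ref{def:B} commute, and $\langle V_s(x)|=\langle0|\,e^{\sum_\nu x_\nu\sB_\nu}\,\mathsf G$.
\end{theorem}

\subsection{The operators}

\begin{definition}\label{def:B}
Let $\varphi_\nu(z)=z^{\cl\nu}/(z+\nu)^{\underline{\cl\nu}}$. For $a\in\frac1s\Z\cap[0,1)$, set
\[
 \cB_a(z)=e^{\hbar^2s^2z^3/48}\!\!\sum_{\nu\in a+\frac12+\Z}\!\!\hbar^{2\nu}\varphi_\nu(z)
 \sum_{m\ge-1}\Bigl(\frac\kappa2\Bigr)^{m}(2z+2\nu)^{\underline m}\;[y^m]\,\mathcal S(ry)^{2z+2\nu-m}\,\cE_{r(2\nu-m)}(y).
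\]
For $\nu\in I_s$, put $\sB_\nu=w^\nu[z^{\cl\nu}]\,\cB_{\{\nu+1/2\}}(z)$, with $\hbar^2=u/w$. We write $\sB_{O,\nu}$ for this operator on $\mathfrak F_O$ with $(u,w)=(u_O,w_p)$.
\end{definition}

The only term of the sum with $m=-1$ is the scalar $1/(\hbar z)$, which occurs for $\nu=-\frac12$. In a matrix element of $\cB_a(z)$, the coefficient of each power of $\hbar$ is a rational function of $z$.

\begin{lemma}\label{lem:conj}
For $\mu\in I_s$ and $a=\{\frac12-\mu\}$, we have $\mathsf G\,\alpha_{-2r\mu}\,\mathsf G^{-1}=\hbar^{2\mu}\,\mathsf n(\mu)\,\cB_a(\mu)$.
\end{lemma}

\begin{proof}
Let $d=2r\mu$. Since $(H+\frac d2)^3-(H-\frac d2)^3=3dH^2+\frac{d^3}4$,
\[
 e^{c\cF_3}\alpha_{-d}\,e^{-c\cF_3}=e^{cd^3/4}\sum_{n\ge0}(3cd)^n\frac{(2n)!}{n!}\,[y^{2n}]\,\cE_{-d}(y).
\]
By \eqref{eq:comm}, conjugation by $e^{\frac4s\alpha_r}$ replaces $\cE_{-d}(y)$ with
\[
 \sum_{k\ge0}\frac1{k!}\Bigl(\frac{2y}{\kappa}\,\mathcal S(ry)\Bigr)^k\cE_{kr-d}(y).
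\]
We have $cd^3/4=\hbar^2s^2\mu^3/48$ and $3cd=\hbar^2\kappa^2\mu/4$. Substitute $n=\mu+\nu$ and $k=2n-m$, and use $\mu^n/n!=\mathsf n(\mu)\varphi_\nu(\mu)$. The terms of $\cB_a(\mu)$ with $n<0$ or $k<0$ vanish, so the two sides agree.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $A=\C[w,u^{\pm1/2r}]$.
\begin{enumerate}
\item The matrix elements of $\sB_\nu$ lie in $A$. The covectors $\langle0|\sB_{\nu_1}\cdots\sB_{\nu_n}$, for $\nu_1\le\dots\le\nu_n$, form an $A$-basis of the covectors of finite energy.
\item Let $|v\rangle$ have finite energy and coefficients in $\C[w^{\pm1}](\!(u^{1/2r})\!)$. If none of the series $\langle0|\sB_{\nu_1}\cdots\sB_{\nu_n}e^{\frac4s\alpha_r}|v\rangle$ contains a negative power of $w$, then neither does $|v\rangle$. The same holds in a tensor product of Fock spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the summand $(\nu',m)$ of $\cB_a(z)$, multiplied by the $i$-th term of the exponential. It enters $\sB_\nu$ with the factor $u^{\nu'+i}w^{\nu-\nu'-i}$. For $m\ge0$ its order at $z=0$ is at least $\cl{\nu'}+3i$, so it contributes only if $\nu-\nu'\ge3i$. For $m=-1$ it contributes only if $\cl\nu=3i-1$, and then the exponent of $w$ is $2i-1>0$. Finitely many summands enter each matrix element, which therefore lies in $A$. Moreover, $\sB_\nu$ equals
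\[
 \frac{u^\nu}{\nu^{\underline{\cl\nu}}}\,\alpha_{2r\nu}
\]
plus terms involving $\cE_j$ with $j<2r\nu$, and the leading coefficient is a unit of $A$. So the covectors in (1) are triangular with respect to the bosonic basis. Part (2) follows, because $e^{\frac4s\alpha_r}$ is invertible on vectors of finite energy and does not depend on $w$.
\end{proof}

The same count shows that only $\nu'=\nu$ and $i=0$ survive at $w=0$:
\begin{equation}\label{eq:B0}
 \sB_\nu\big|_{w=0}=\frac{u^\nu}{\nu^{\underline{\cl\nu}}}\sum_{m\ge0}\Bigl(\frac\kappa2\Bigr)^m(2\nu)^{\underline m}\;[y^m]\,\mathcal S(ry)^{2\nu-m}\,\cE_{r(2\nu-m)}(y).
\end{equation}

\subsection{Interpolation}

\begin{proposition}\label{prop:interp}
If $\langle V_s(0)|=\langle0|\mathsf G$, then Theorem~\ref{thm:vertex} holds for this $s$.
\end{proposition}

\begin{proof}
Write $\cB(\mu)=\cB_{\{1/2-\mu\}}(\mu)$. We show by induction on $n$ that, for all $\ell$ and all $\nu_i,\mu_j\in I_s$,
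\begin{equation}\label{eq:ind}
 \bigl\langle\sB_{\nu_1}\cdots\sB_{\nu_n}\,\cB(\mu_1)\cdots\cB(\mu_\ell)\bigr\rangle
 =w^{\sum\nu_i}\,[z_n^{\cl{\nu_n}}]\cdots[z_1^{\cl{\nu_1}}]\,\HH_s^\bullet(z,\mu).
\end{equation}
For $n=0$ this is the hypothesis, by Lemma~\ref{lem:conj} and $\mathsf G|0\rangle=|0\rangle$.

For the inductive step let $a=\{\nu_n+\frac12\}$, and compare
\[
 \bigl\langle\sB_{\nu_1}\cdots\sB_{\nu_{n-1}}\,\cB_a(z)\,\cB(\mu_1)\cdots\cB(\mu_\ell)\bigr\rangle
 \quad\text{with}\quad
 w^{\sum_{i<n}\nu_i}\,[z_{n-1}^{\cl{\nu_{n-1}}}]\cdots[z_1^{\cl{\nu_1}}]\,\HH^\bullet_s(z_1,\dots,z_{n-1},z,\mu).
\]
The covector to the left of $\cB_a(z)$ and the vector to its right both have finite energy. Hence, at each order in $\hbar$, the first expression is a rational function of $z$. So is the second. By the inductive hypothesis with $\ell+1$ in place of $\ell$, they agree at every positive $z\in\frac12-a+\Z$. They are therefore equal, and the coefficient of $z^{\cl{\nu_n}}$ gives \eqref{eq:ind}.

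The vectors $\cB(\mu_1)\cdots\cB(\mu_\ell)|0\rangle$ span the Fock space, and the right side of \eqref{eq:ind} is symmetric in the $\nu_i$. So $\langle0|\sB_{\nu_1}\cdots\sB_{\nu_n}$ is symmetric. By Lemma~\ref{lem:poly}(1), the $\sB_\nu$ commute. The formula for $\langle V_s(x)|$ is now a restatement of \eqref{eq:ind}.
\end{proof}

\subsection{An ELSV formula for every cyclic group}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
It remains to show $\langle V_s(0)|=\langle0|\mathsf G$. For $s=1$ this is Theorem~\ref{thm:ELSV}(1) with $v=\hbar^2/32$, after rescaling cohomological degrees by $2$. For $s=2$ it is Theorem~\ref{thm:ELSV}(2) with $v=\hbar^2/8$, by Lemma~\ref{lem:split}. So the theorem holds for $s\le2$.

For general $s$ we use an auxiliary toric spin orbicurve. If $s$ is odd, take $\P(1,s)$ with $\vartheta=\mathcal O(-\frac{s+1}2)$. If $s$ is even, take the gerbe of square roots of the canonical bundle of $\P(1,r)$. At both fixed points the stabiliser is cyclic and $\xi$ is faithful. The orders are $s$ at $0$ and $s^\star=2\kappa\le2$ at $\infty$.

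Set the variables at $0$ to zero. Let $|v_d\rangle$ be the component of energy $d$ of $e^{-c\cF_3}|V_s(0)\rangle$. By \eqref{eq:rw}, the constant $c$ at $\infty$ is the opposite of the one at $0$. Proposition~\ref{prop:loc} and the theorem for $s^\star$ show that the coefficient of $Q^d$ in $\tau$ is
\[
 \langle0|\,e^{\sum_\nu x_\nu\sB_{O^\star,\nu}}\,e^{\frac4{s^\star}\alpha_1}|v_d\rangle .
\]
This series contains no negative power of $w$. Indeed, the connected invariants of positive degree are equivariant integrals over proper stacks, because $\vartheta$ is negative. The degree zero factor $\langle e^{\sum x_\nu\sB_{O^\star,\nu}}\rangle$ is polynomial in $w$ by Lemma~\ref{lem:poly}(1). By Lemma~\ref{lem:poly}(2), $|v_d\rangle$ contains no negative power of $w$.

On the other hand, $|v_d\rangle$ is a power series in $\hbar^2=u/w$ with constant coefficients. To see this, note that a connected term of $\langle V_s(0)|$ carries $\hbar^{2g-2+n+2\sum\mu_j}$. The condition $\sum(\frac12-\mu_j)\in\Z$ makes this exponent an even non-negative integer. It follows that $|v_d\rangle$ equals its value at $\hbar=0$.

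The exponent vanishes only for $(g,n,\mu)=(0,1,\frac12)$, and that term equals $2$. Since also $[\frac4s\alpha_r,\alpha_{-r}]=2$, we obtain $\langle V_s(0)|e^{-c\cF_3}=\langle0|e^{\frac4s\alpha_r}$.
\end{proof}

\begin{remark}
For even $s$, the case $x=0$ recovers the orbifold ELSV formula for completed $3$-cycles of \cite{BKLPS,DKPS}. For odd $s$, the Hurwitz numbers involved are among those for which Alexandrov and Shadrin \cite{AS} proved topological recursion.
\end{remark}

\section{Spin Gromov--Witten invariants in operator formalism}\label{sec:GW}

\subsection{The main formula}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Insert Theorem~\ref{thm:vertex} at both ends of Proposition~\ref{prop:loc}. The operator $\cF_3$ commutes with $\cF_1$, and its two coefficients are opposite by \eqref{eq:rw}.
\end{proof}

\subsection{The localised cycle as an Euler class}

For a general target we need a description of the localised cycle which survives degeneration. The one below is an algebraic counterpart of the obstruction bundle of Lee and Parker \cite{LP09}.

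Let $\pi\colon\mathcal C\to T$ be a family of twisted curves, $N$ a line bundle on it, and $N'=\omega_\pi\otimes N^{-1}$. Let $\delta\colon N\to N'$ be injective on the global sections of each fibre. The complex $[N\to N']$, in degrees $-1$ and $0$, has a perfect symmetric pairing with values in $\omega_\pi[1]$. Its fibrewise hypercohomology vanishes in degree $-1$, hence by duality in degree $1$. Therefore
\[
 \cQ=R\pi_*[N\xrightarrow{\ \delta\ }N']
\]
is an orthogonal vector bundle. It depends only on a neighbourhood of the zero locus of $\delta$.

Following Mumford \cite{Mum}, we give a finite model for it. Let $Z$ be a relative effective Cartier divisor with $R^1\pi_*N(Z)=0$. Let $E$ be the direct image of the cokernel of the symmetric map
\[
 N\oplus N'(-Z)\longrightarrow N'\oplus N(Z),\qquad(n,n')\longmapsto(\delta n+n',n).
\]
Then $E$ is an orthogonal bundle. The subbundle $F=\pi_*(N'|_Z)$ is maximal isotropic, with quotient $E_1=\pi_*(N(Z)|_Z)$. By the hypothesis on $\delta$, $E_0=\pi_*N(Z)$ is an isotropic subbundle of $E$. The subcomplex $[N\to N'\oplus N(Z)]$ has direct image $E_0^\perp$. It maps onto $[N\to N']$ with kernel $N(Z)$, compatibly with the pairings. Hence $\cQ=E_0^\perp/E_0$.

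On a fibre, $F\cap E_0^\perp=H^0(N')$. So the natural map $\jmath\colon H^0(N')\to\cQ$ has maximal isotropic image. For a maximal isotropic subspace $\Lambda$ of a fibre of $\cQ$, with preimage $\widetilde\Lambda\subset E_0^\perp$, put
\[
 o(\Lambda)=(-1)^{\dim\jmath^{-1}(\Lambda)}=(-1)^{\dim(\widetilde\Lambda\cap F)} .
\]
The second expression shows that $o$ is locally constant and takes opposite values on the two families of such subspaces. It is therefore an orientation of $\cQ$.

Let $\sqrt e(\cQ)$ be the Edidin--Graham class \cite{EG}. It commutes with pullback, is multiplicative, and equals $o(\Lambda)\,\ctop(\Lambda)$ whenever $\Lambda$ is a maximal isotropic subbundle. In particular,
\begin{equation}\label{eq:cases}
 \sqrt e(\cQ)=(-1)^{h^0(N')}\quad\text{if }\cQ=0,\qquad\qquad
 \sqrt e(\cQ)=\ctop(R^1\pi_*N)\quad\text{if $H^0(N)=0$ on every fibre}.
\end{equation}

For a stable map with no degree zero component, take $N=f^*\vartheta$ and $\delta=df$. A section killed by $\delta$ vanishes on the non-contracted components. It then vanishes on each contracted subcurve too, since $N$ is torsion there. So the hypothesis on $\delta$ holds.

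\begin{proposition}\label{prop:euler}
For $M=\M_{g,n}(\X,d)$ with $d>0$, we have $[M]^\loc=\sqrt e(\cQ)\cap[M]^\vir$.
\end{proposition}

\begin{proof}
Let $M'$ be the space of stable maps to the total space of $\vartheta$. It parametrises pairs $(f,y)$ with $y\in H^0(N)$. Let $\mathfrak C\subset\mathfrak E$ and $\mathfrak C'\subset\mathfrak E'$ be the intrinsic normal cones and obstruction bundle stacks of $M$ and $M'$, relative to the stack $\mathfrak M$ of twisted curves. The Kiem--Li cosection $\epsilon$ of $\mathfrak E'$ vanishes on the support of $\mathfrak C'$, and by definition $[M]^\loc=0^!_\epsilon[\mathfrak C']$. On the relative obstruction space $H^1(N)$, it is a non-zero multiple of the pairing with $\delta y\in H^0(N')$. This restriction $\epsilon_0$ vanishes exactly where $y=0$.

\emph{Step 1: reduction to the fibres of $M'\to M$.} We follow Kim, Kresch and Pantev \cite{KKP}. Let $\mathfrak M^\circ\to\P^1$ be the deformation of $\mathfrak M$ to $\mathfrak C$. They show that $[\mathfrak C']$ and $[\mathfrak C_{M'/\mathfrak C}]$ are rationally equivalent in the cone $\mathfrak C_{M'\times\P^1/\mathfrak M^\circ}$. This cone lies in a bundle stack which maps to $\mathfrak E'$ and deforms it to the sum of $\mathfrak E$ and the relative obstruction stack. The pullback of $\epsilon$ restricts on that sum to $(0,\epsilon_0)$.

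The projection $\mathfrak M^\circ\to\mathfrak M$ maps the cone into $\mathfrak C'$. So the rational equivalence takes place in the kernel of the cosection, and $[M]^\loc=0^!_{(0,\epsilon_0)}[\mathfrak C_{M'/\mathfrak C}]$. For the same reason, all of $\mathfrak C_{M'/\mathfrak E}=\mathfrak E\times_M\mathfrak C_{M'/M}$ lies in the kernel of $(0,\epsilon_0)$. We may thus replace $[\mathfrak C]\in A_*(\mathfrak E)$ by the pullback of a cycle representing $[M]^\vir$. This shows that $[M]^\loc$ is the image of $[M]^\vir$ under the operation
\[
 [Y]\longmapsto0^!_{\epsilon_0}\bigl[\mathfrak C_{Y\times_MM'/Y}\bigr].
\]

\emph{Step 2: computing this operation.} We may assume that $Z$ exists globally. To arrange this, pull back to the space of sections of a very ample bundle which vanish identically on no component. It is open in a vector bundle over $M$, with complement of arbitrarily high codimension.

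Let $J\subset E$ be any isotropic subbundle. On its total space, the tautological section projects to a section of $E_1$. On the zero locus of the latter it lies in $F=E_1^\vee$, and so defines a cosection. Pulling back to $J$, specialising to the normal cone and applying the localised Gysin map gives an operation $\mathsf c(J)$ on cycles of $M$. This is the construction of Oh and Thomas, and it is bivariant \cite[Section 3.2]{OT}, \cite[Theorem 4.6]{KP}. Since $R\pi_*N=[E_0\to E_1]$, the operation of Step 1 is $\mathsf c(E_0)$.

After pulling back to an isotropic Grassmann bundle, there is a maximal isotropic subbundle $\Lambda\subset\cQ$. Compatibility with the Gysin map of $E_0\subset\widetilde\Lambda$ gives $\mathsf c(E_0)=\ctop(\Lambda)\,\mathsf c(\widetilde\Lambda)$. The class $\mathsf c(\widetilde\Lambda)$ has degree zero, so it can be computed over a point. There the zero locus is the vector space $\widetilde\Lambda\cap F$, its obstruction space is the dual, and the cosection is tautological. The example at the end of \cite[Section 2]{KL13} gives $\mathsf c(\widetilde\Lambda)=(-1)^{\dim(\widetilde\Lambda\cap F)}=o(\Lambda)$.
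\end{proof}

Consider now a node at which $\delta\neq0$. Its stabiliser acts on $N$ through $\pm1$. Normalise the node, and let $\widetilde N$ be the sheaf of sections of the pullback of $N$ which vanish at the two preimages. Then $\widetilde N'$ is the pullback of $N'$. Write $\widetilde\cQ$ for the orthogonal bundle of $\widetilde N$.

\begin{lemma}\label{lem:node}
If the stabiliser acts non-trivially on $N$, then $\cQ=\widetilde\cQ$ as oriented bundles. If it acts trivially, then changing the gluing of $N$ by a sign preserves $\cQ$ and reverses its orientation.
\end{lemma}

\begin{proof}
We have $\widetilde\cQ=\cQ\oplus R$, where $R$ is the invariant part of the two fibres of $\widetilde N'$. In the first case $R=0$ and $H^0(\widetilde N')=H^0(N')$, which proves the claim.

In the second case $R$ is a hyperbolic plane, with the form $\sum\operatorname{Res}(n'^2/\delta)$. Its two isotropic lines are the graphs of the two gluings. Fix a maximal isotropic $\Lambda\subset\cQ$, and let $V\subset H^0(\widetilde N')$ be its preimage. The image of $H^0(\widetilde N')$ in $\widetilde\cQ$ is maximal isotropic, so the image of $V$ in $R$ is one of the two isotropic lines. For the corresponding gluing, $\jmath^{-1}(\Lambda)=V$. For the other one, $\jmath^{-1}(\Lambda)$ is a hyperplane in $V$.
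\end{proof}

\subsection{The correspondence for a general target}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\emph{Step 1: the degeneration.} Let $\mathcal Y$ be the blow-up of $\X\times\mathbb A^1$ along $P\times\{0\}$. Its central fibre is $X_1\cup_DX_2$, where $(X_1,D)=(\X,P)$ and $X_2=\bigsqcup_p[\P^1/G_p]$. The insertions specialise to the origins of $X_2$.

We use the stable maps to twisted expansions of $\mathcal Y$ defined by Abramovich and Fantechi \cite{AF}, with disconnected sources and with all twisting indices even. These maps are \'etale over the nodes of the target. The proof of the degeneration formula \cite[Section 5]{AF} gives the following.
\begin{itemize}
\item The virtual class of the central fibre is a linear combination of the virtual classes of stacks $\cK_\eta$. Here $\eta$ is a splitting of the source along $\ell$ labelled nodes, with monodromies $\gamma_j=(h_j,\mu_j)$.
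\item Each $\cK_\eta$ is proper and \'etale over the product $\cK_1\times\cK_2$ of the relative moduli spaces, and carries the pulled back virtual class. It parametrises a gluing of the targets, followed by a gluing of the maps at each node.
\item The coefficient of $\cK_\eta$ times its degree over $\cK_1\times\cK_2$ is $\frac1{\ell!}\prod_j2\mu_j|Z(h_j)|$. By \eqref{eq:z} this is $\frac1{\ell!}\prod_j\mathfrak z_{\gamma_j}$.
\end{itemize}

We have $\omega_{\mathcal Y/\mathbb A^1}=\vartheta^2(X_2)$. Since the indices are even, the pullback of the divisor $X_2$ to the universal expansion is divisible by two. So $\vartheta(\frac12X_2)$ is a square root of the dualising sheaf there. Let $N$ be its pullback to the source, and let $\delta$ be the logarithmic differential. Then $\delta$ is invertible over the nodes of the target, and the oriented bundle $\cQ$ extends over the whole family. By Proposition~\ref{prop:euler}, the left side of \eqref{eq:C} is computed by integrating $\sqrt e(\cQ)\,e^{x\cdot\sigma}$ over the stacks $\cK_\eta$.

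\emph{Step 2: only odd monodromies contribute.} The stabiliser of the $j$-th node acts on $N$ through $\chi(\gamma_j)$. Suppose that $\chi(\gamma_j)=1$. The generator of the cyclic group added by the twisting is central in the stabiliser of the target node, and acts on $\vartheta(\frac12X_2)$ by $-1$. Composing the $j$-th gluing with it is an automorphism of $\cK_\eta$. It preserves the virtual class and the insertions. By Lemma~\ref{lem:node} it changes the sign of $\sqrt e(\cQ)$, so the integral vanishes.

If all the $\gamma_j$ are odd, Lemma~\ref{lem:node} gives $\sqrt e(\cQ)=\sqrt e(\cQ_1)\sqrt e(\cQ_2)$, with $\cQ_i$ defined on $\cK_i$. (The restriction of $N$ to one side may differ from the bundle defined on $\cK_i$ by a $2$-torsion line bundle from the base. This does not affect rational classes.)

\emph{Step 3: the component $X_1$.} The space $\cK_1$ carries no insertions. By Riemann--Roch, its virtual dimension and the rank of $\cQ_1$ both equal the degree of the branch divisor away from $D$. As $\sqrt e(\cQ_1)$ has half this degree, the integral vanishes unless the degree is zero. In that case stability forces the target to be unexpanded and the map to be \'etale over $\X\setminus P$. So $\cK_1$ is the groupoid of spin covers with labelled punctures. By \eqref{eq:cases}, $\sqrt e(\cQ_1)=(-1)^{h^0(\vartheta_f)}$.

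On $\cK_2$, the bundle $N$ is negative on the components which dominate a component of $X_2$, and torsion on the others. Hence $\sqrt e(\cQ_2)=\ctop(R^1\pi_*N)$ by \eqref{eq:cases}. We have now proved \eqref{eq:C} with $\prod_p\Phi_p$ replaced by
\[
 \Psi(x;\bg)=\prod_j\Bigl(-\frac u2\,\mathfrak z_{\gamma_j}\Bigr)\sum_g\Bigl(-\frac u2\Bigr)^{g-1}\int_{[\cK_2]^\vir}\ctop(R^1\pi_*N)\,e^{x\cdot\sigma}.
\]

\emph{Step 4: the components $X_2$.} Let $\C^*$ act with tangent weight $2w$ at each origin. Then $\Psi$ lifts to an equivariant series with no negative powers of $w$. We compute it by relative localisation \cite{GV,JPT}.

Because of the logarithmic structure along $D$, the moving weights of an edge are exactly those with $j,k>0$ in Section~\ref{sec:loc}. So the fixed loci with unexpanded target contribute $\prod_pV_p(x;\bg^p)/V_p(x;\emptyset)$. The denominator removes the degree zero components.

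On the other fixed loci, normalise the nodes which join the edges to the rubber. On neither side does $N$ have sections: on the rubber, $N^2$ is trivial and every connected component carries an odd marking. An edge with $\chi=1$ thus gives a subbundle of $R^1\pi_*N$ whose square is equivariantly trivial, and the contribution vanishes. If all edges are odd, with monodromies $\bg'$, the contribution is $\prod_pV_p(x;\bg'^p)/V_p(x;\emptyset)$ times a rubber integral independent of $x$. The rubber part of $R^1\pi_*N$ has weight zero, and smoothing the target gives the factor $(-2w-\psi)^{-1}$. So this integral contains only negative powers of $w$.

By Lemma~\ref{lem:V} and Theorem~\ref{thm:vertex}, in the tensor product of the Fock spaces of all $p\in P$ we get
\[
 \bigl\langle e^{x\cdot\sB}\bigr\rangle\,\Psi(x;\bg)=\langle0|\,e^{x\cdot\sB}\,e^{\sum_O\frac4s\alpha_r^O}|v\rangle,
 \qquad |v\rangle=\prod_j\sa_{\gamma_j}|0\rangle+O(w^{-1}).
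\]
The vector $|v\rangle$ absorbs the rubber integrals and the operators $e^{c\cF_3}$. It has finite energy and is independent of $x$. The left side has no negative power of $w$, so Lemma~\ref{lem:poly}(2) gives $|v\rangle=\prod_j\sa_{\gamma_j}|0\rangle$. Setting $w=0$, we find $\Psi=\prod_p\Phi_p$.
\end{proof}

\begin{remark}\label{rem:cycles}
If $2\nu$ is an integer, then by \eqref{eq:comm} the operator \eqref{eq:B0} equals
\[
 \frac{u^\nu(\kappa/2)^{2\nu}}{\nu^{\underline{\cl\nu}}}\;e^{\frac4s\alpha_r}\,\cF_{2\nu}\,e^{-\frac4s\alpha_r}
\]
up to an additive constant, which cancels in \eqref{eq:Phi}. At a point with trivial stabiliser, the $k$-th descendant of the point class therefore acts as
\[
 \Bigl(-\frac u2\Bigr)^k\frac{(-2)^{-k}\,k!}{(2k+1)!}\,\cF_{2k+1},
\]
in agreement with \cite{GKLS}. At a point with $G=\Z/2$ and $\xi\ne1$, the two sectors give the charged operators $\cF_{2k+1}$ and $\cF_{2k+2}$. These are all the completed cycles of \cite{OP06a}.
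\end{remark}

\section{The 2-BKP and 2D Toda hierarchies}\label{sec:hier}

\subsection{The Lax operator}

Dressing operators for $\P^1$ were constructed in \cite{OP06b,OOP}, and for the spin theory in \cite{GKLS}. The use of a logarithm below is borrowed from Takasaki \cite{Tak}. Let $B_\nu$ and $B_a(z)$ be the series in $S$ and $H$ underlying $\sB_\nu$ and $\cB_a(z)$.

\begin{lemma}\label{lem:lax}
There is an element $L=S^{-1}+\sum_{i\ge0}p_i(H)S^i$ of $\mathfrak g$ such that, for all $\nu\in I_s$,
\[
 B_\nu=\sum_{\substack{0<\nu'\le\nu\\ \nu-\nu'\in\Z}}u^{\nu'}w^{\nu-\nu'}\,\bigl([z^{\cl\nu}]\varphi_{\nu'}(z)\bigr)\,L^{2r\nu'} .
\]
\end{lemma}

\begin{proof}
Apply the automorphism $S\mapsto\hbar^{1/r}S$, which makes $B_a(z)$ a power series in $\hbar$. Regard $H$ as $S\partial_S$, and put
\[
 X=2r\log S+S^{-2r},\qquad Y=\Bigl(S^{-r}+\frac{\hbar\kappa}2H\Bigr)^2-S^{-2r},\qquad
 f_a(z)=\sum_{\nu\in a+\frac12+\Z}\varphi_\nu(z)\,S^{-2r\nu}.
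\]
For a differential operator $U$, let $U^{(z)}=e^{-zX}Ue^{zX}$. It is obtained by replacing $H$ with $H+2rz(1-S^{-2r})$. The relation $(z+\nu)\varphi_\nu=z\varphi_{\nu-1}$ says that $f_a(z)$ satisfies the same first order equation in $S$ as $e^{zX}$. Hence
\begin{equation}\label{eq:Uf}
 Uf_a(z)=f_a(z)\,U^{(z)}.
\end{equation}

Let $R(z)$ solve $\partial_zR=Y^{(z)}R$ with $R(0)=1$. Since $Y=O(\hbar)$, each coefficient of $\hbar$ in $R(z)$ is a polynomial in $z$, $S^{-1}$ and $H$. After the rescaling, conjugation by $\mathsf G$ takes $2r\log S$ to $X+Y$. Differentiating in $z$ shows that it takes $S^{2rz}$ to $e^{zX}R(z)$. For positive $\mu\in\frac12-a+\Z$ we have $e^{\mu X}=\mathsf n(\mu)f_a(\mu)$. So Lemma~\ref{lem:conj} gives
\[
 B_a(z)=f_a(z)R(z)
\]
at these values of $z$. The coefficient of each monomial in $\hbar,S,H$ is rational in $z$, so the identity holds for all $z$.

Now expand at $z=0$. The coefficients of $f_a(z)$ lie in $\C(\!(S)\!)$, where $1-S^{-2r}$ is invertible. Hence $[\,\cdot\,,X]$ is surjective on $\C(\!(S)\!)[H]$, and we can solve $[U,X]=YU$ with $U=1+O(\hbar)$, order by order. Then $U^{(z)}U^{-1}$ satisfies the equation defining $R(z)$. By \eqref{eq:Uf}, $B_a(z)=Uf_a(z)U^{-1}$.

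For $\nu'\le0$, the function $\varphi_{\nu'}$ is a polynomial in $1/z$. Taking positive powers of $z$ and undoing the rescaling gives the formula, with $L$ obtained from $US^{-1}U^{-1}$. Its case $\nu=1/2r$ shows that $L$ is a multiple of $B_{1/2r}$. So $L$ lies in $\mathfrak g$ and has the stated form.
\end{proof}

\subsection{The hierarchies}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The commutator with $S^{-1}$ acts on the polynomial $p$ in $S^{i/2}p(H)S^{i/2}$ as a central difference. It therefore maps the part of $\mathfrak g$ of degree $i+1$ onto the part of degree $i$. Removing the terms of $L$ one at a time gives $L=WS^{-1}W^{-1}$, where $W$ is a product of exponentials of elements of $\mathfrak g$ of increasing positive degree.

On the Fock space, $\langle0|W=\langle0|$. By Lemma~\ref{lem:lax}, $W^{-1}\bigl(\sum_\nu x_\nu\sB_\nu\bigr)W$ equals $\sum_jt_j\alpha_j$ plus a scalar linear in $x$, where
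\begin{equation}\label{eq:times}
 t_{2r\nu}=u_O^{\nu}\sum_{i\ge0}w^i\,x_{O,\nu+i}\;[z^i]\frac1{(z+\nu)^{\underline{\cl\nu}}},\qquad\nu\in I_s .
\end{equation}
This change of variables is triangular with non-zero diagonal. Doing the same at $\infty$, we find that the factor of \eqref{eq:A} indexed by $O$ is the exponential of a linear form times
\[
 \vev{e^{\sum t_j\alpha_j}\;\mathsf M\;e^{\sum t_j^\star\alpha_{-j}}},\qquad
 \mathsf M=W_0^{-1}\,e^{\frac4s\alpha_r}\,Q_O^{\cF_1}\,e^{\frac4{s^\star}\alpha_{-r^\star}}\,(W_\infty^*)^{-1}.
\]
The operator $\mathsf M$ is a product of exponentials of fermion bilinears, and its matrix elements are power series in $Q_O$. Such an expectation value is a tau-function of 2-BKP for neutral fermions \cite[Section 2.3]{GKLS}, and of 2D Toda for charged fermions \cite[Section 4]{OP06b}. Multiplication by the exponential of a linear form in the times preserves the bilinear equations.
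\end{proof}

\end{document}
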